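\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Int}{Int}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\Lie}{\mathscr L}
\newcommand{\T}{\intercal}
\newcommand{\da}{\,d\sigma}
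\newcommand{\wA}{\widehat A}
\newcommand{\wB}{\widehat B}

\begin{document}

\title[The Dirichlet problem for generic Einstein metrics]{The Dirichlet problem for generic Einstein manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of finding an Einstein metric on a compact manifold with prescribed induced metric on the boundary. In every dimension $n\ge4$ and for every Einstein constant, we show that a generic domain in an Einstein manifold is infinitesimally rigid with respect to its boundary metric. No convexity is assumed. Among Einstein metrics with strictly $(n-2)$-convex or concave boundary, we show that the nonlinear problem is locally well posed on an open dense set. Both results assume that the relative fundamental group is trivial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

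The most basic boundary value problem for the Einstein equation prescribes the metric induced on the boundary. In dimension three an Einstein metric has constant curvature, and the problem contains Weyl's embedding problem for convex surfaces \cite{Nirenberg}. In dimension four it is the classical equation behind the Euclidean gravitational path integral and the thermodynamics of a black hole in a cavity \cite{Gibbons-Hawking, York}.

Even the local theory of this \emph{Dirichlet problem} is poorly understood in dimensions $n\ge4$. M.~Anderson \cite{Anderson:BVP} showed that the Gauss equation prevents it from being elliptic, and that prescribing the conformal class and the mean curvature of the boundary gives an elliptic problem instead. Much of the later work has used those data; see \cite{Witten} and the recent accounts \cite{Brian, Maneerat}. For the Dirichlet problem itself, J.-M.~Schlenker \cite{Schlenker} proved local existence near Einstein metrics of pinched negative curvature with convex umbilic boundary, and a weaker result in the Ricci flat case. There are also existence results under symmetry, such as \cite{Buttsworth}. Anderson \cite[Section 3]{Anderson:ext} and E.~Witten \cite{Witten} found that a convexity condition on the boundary leaves only a finite-dimensional obstruction to solving the linearized problem. Whether that obstruction is typically absent was left undecided. Without convexity, the linearized problem can have an infinite-dimensional kernel.

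We fix some notation. Let $\Omega$ be a compact connected manifold of dimension $n\ge4$ with smooth nonempty boundary $\Sigma$. For $\Lambda\in\mathbb R$, let
\[
\M_\Lambda(\Omega)=\big\{\text{smooth Riemannian metrics $g$ on $\Omega$ with }\Ric_g=(n-1)\Lambda g\big\},
\]
with the $\C^\infty$ topology. Let $\mathscr D(\Omega)$ be the group of smooth diffeomorphisms fixing $\Sigma$ pointwise. The \emph{Dirichlet boundary map} is
\[
\Pi_D:\M_\Lambda(\Omega)/\mathscr D(\Omega)\to\{\text{smooth metrics on }\Sigma\},\qquad \Pi_D(g)=g^\T,
\]
where $g^\T$ is the induced metric. The linearized Dirichlet problem at $g$ has kernel
\[
\N(g)=\big\{h\in\C^\infty(\Omega): \Ric'(h)=(n-1)\Lambda h\text{ in }\Omega,\ h^\T=0\text{ on }\Sigma\big\}.
\]
We will usually assume $\pi_1(\Omega,\Sigma)=0$; that is, $\Sigma$ is connected and $\pi_1(\Sigma)\to\pi_1(\Omega)$ is onto.

\begin{definition}\label{de:main}
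Let $\bar g\in\M_\Lambda(\Omega)$.
\begin{enumerate}
\item We call $\bar g$ \emph{infinitesimally rigid} if every $h\in\N(\bar g)$ has the form $\Lie_X\bar g$ with $X|_\Sigma=0$.
\item The Dirichlet problem is \emph{well posed at $\bar g$} if there are a neighborhood $\mathcal V$ of $\bar g^\T$ and a smooth map $\mathcal V\ni\gamma\mapsto g(\gamma)\in\M_\Lambda(\Omega)$ such that $g(\bar g^\T)=\bar g$ and $g(\gamma)^\T=\gamma$, and every $g\in\M_\Lambda(\Omega)$ near $\bar g$ equals $\psi^*g(g^\T)$ for some $\psi\in\mathscr D(\Omega)$. In particular, $\Pi_D$ is then a local homeomorphism at $\bar g$.
\end{enumerate}
\end{definition}

Both properties can fail, even when the boundary is strictly convex (Section~\ref{se:example}). So the natural question is the following.

\begin{Question}\label{qu}
Is a generic Einstein metric infinitesimally rigid? Is the Dirichlet problem well posed at a generic Einstein metric with convex boundary?
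\end{Question}

For the conformal class and mean curvature, the corresponding statement in dimension three was conjectured by Anderson and proved by Z.~An and L.-H.~Huang \cite{An-Huang}. They also treated $n\ge4$ for $\Lambda\le0$ under spectral conditions on the boundary. They did not consider Dirichlet data. We adapt their method of domain deformation to answer Question~\ref{qu}. Our first result places no condition on the curvature of the metric or of the boundary. We write $A$ for the second fundamental form of $\Sigma$ and $A'(h)$ for its linearization.

\begin{Theorem}\label{th:rigid}
Let $(M,g)$ be an Einstein manifold without boundary, not necessarily complete, of dimension $n\ge4$. For a residual set of smooth embeddings $F:\Omega\to M$, every $h\in\N(F^*g)$ satisfies $A'(h)=0$ on $\Sigma$. If $\pi_1(\Omega,\Sigma)=0$, then $F^*g$ is infinitesimally rigid for these $F$, and consequently infinitesimally rigid metrics are dense in $\M_\Lambda(\Omega)$ for every $\Lambda$.
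\end{Theorem}

To state the nonlinear result, set
\[
\widehat k=(\tr k)\,g^\T-k
\]
for a symmetric $(0,2)$-tensor $k$ on $\Sigma$. Up to sign, $\wA$ is the Brown--York tensor. Its eigenvalues are the sums of $n-2$ principal curvatures. We say that $g$ has \emph{definite boundary} if $\wA$ is positive definite or negative definite. This is the convexity condition of \cite{Anderson:ext, Witten}, and it holds in particular for strictly convex boundaries. Let $\M^{\mathrm{def}}_\Lambda(\Omega)$ be the open set of metrics in $\M_\Lambda(\Omega)$ with definite boundary.

\begin{Theorem}\label{th:wellposed}
Let $n\ge4$, $\Lambda\in\mathbb R$ and $\pi_1(\Omega,\Sigma)=0$. Then the Dirichlet problem is well posed at every metric in an open dense subset of $\M^{\mathrm{def}}_\Lambda(\Omega)$.
\end{Theorem}

In contrast with \cite{Schlenker}, the interior curvature is arbitrary, the boundary need not be umbilic, and $\Lambda$ may be positive. Definiteness is exactly the condition under which the problem we solve in Section~\ref{se:definite} is elliptic. We make no claim of nonlinear solvability without it.

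By the Gauss equation, the boundary is definite whenever its scalar curvature satisfies
\begin{equation}\label{eq:psc}
R_\Sigma>(n-1)(n-2)\Lambda;
\end{equation}
see Lemma~\ref{le:lorentz}. This gives a statement that involves only the boundary data.

\begin{Corollary}\label{co:open}
Let $n\ge4$ and $\pi_1(\Omega,\Sigma)=0$. Let $\mathcal R$ be the set of metrics on $\Sigma$ that satisfy \eqref{eq:psc} and are induced by some metric in $\M_\Lambda(\Omega)$. Then the interior of $\mathcal R$ is dense in $\mathcal R$.
\end{Corollary}

For instance, if one metric of positive scalar curvature on $\Sigma$ has a Ricci flat fill-in on $\Omega$, then so does a nonempty open set of metrics. Under \eqref{eq:psc} we can also say more about the exceptional domains.

\begin{Theorem}\label{th:discrete}
Let $n\ge4$, $\Lambda\le0$, $\pi_1(\Omega,\Sigma)=0$ and $g\in\M_\Lambda(\Omega)$. Let $\Omega_t\subset\Omega$, $0\le t<T$, be a smooth family of domains with $\Omega_0=\Omega$ whose boundaries move inward with positive normal speed and satisfy \eqref{eq:psc}. Then the Dirichlet problem is well posed at $g|_{\Omega_t}$ for all $t$ outside a discrete subset of $(0,T)$.
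\end{Theorem}

\subsection{The model case and plan of the paper}

The method of An and Huang, which originates in their work on static extensions \cite{An-Huang:static}, has three steps. At a generic domain, each kernel element continues to a kernel element on nearby domains. A Green-type identity that compares the two produces an additional boundary condition. Unique continuation then shows that the kernel element is trivial.

Let us see what this gives for Dirichlet data. If $h\in\N(g)$ and $B=A'(h)$, the linearized Gauss equation reads $\langle\wA,B\rangle=0$. Moving the boundary with normal speed $\zeta$ and working to first order, the Green-type identity gives
\begin{equation}\label{eq:first}
\int_\Sigma\zeta\,\langle\wB,B\rangle\da=0 .
\end{equation}
Under \eqref{eq:psc} this is enough, by the following lemma. We write $\gamma=g^\T$ and $H=\tr A$.

\begin{lemma}\label{le:lorentz}
Suppose $H^2-|A|^2>0$ at a point of $\Sigma$. For $g\in\M_\Lambda(\Omega)$ this is equivalent to \eqref{eq:psc}. Then $\wA$ is definite at that point, and every symmetric $B\neq0$ with $\langle\wA,B\rangle=0$ satisfies $\langle\wB,B\rangle<0$.
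\end{lemma}

\begin{proof}
The equivalence is the Gauss equation \eqref{eq:Gauss}. The bilinear form
\[
q(k,l)=\langle\widehat k,l\rangle=\tr k\,\tr l-\langle k,l\rangle
\]
is positive on multiples of $\gamma$ and negative definite on their orthogonal complement, so it is Lorentzian. Since $q(A,A)>0$, it is negative definite on the $q$-orthogonal complement of $A$. This proves the second claim. For $\xi\ne0$ the tensor $\xi\otimes\xi$ is $q$-null, so $\wA(\xi,\xi)=q(A,\xi\otimes\xi)\neq0$.
\end{proof}

Two things go wrong in general. If $q(A,A)<0$, which can happen even for definite boundaries, then $A$ is $q$-orthogonal to nonzero null tensors, and \eqref{eq:first} does not force $B=0$. Moreover, if the boundary is not definite, there is no Fredholm theory, and we cannot differentiate kernel elements with respect to the domain.

We overcome both difficulties by using the Green-type identity to \emph{second} order, for a deformation $s\zeta$ with $\zeta=a\cos\lambda\phi$ and $\lambda\to\infty$. The second-order term has size $s^2\lambda^2$, and its coefficient is a multiple of
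\[
\int_\Sigma a^2\,\frac{\wB(d\phi,d\phi)^2}{\wA(d\phi,d\phi)}\da .
\]
This has a sign as soon as $\wA(d\phi,d\phi)$ has one on the support of $a$. In place of the derivative of the kernel element we use an explicit boundary layer, and we take $s$ to be a large negative power of $\lambda$. The only information needed about nearby kernel elements is then that they are close to $h$.

Besides the scheme of \cite{An-Huang}, we borrow the following ideas. The Baire argument in Lemma~\ref{le:Fort} is that of Fort \cite{Fort}. Rapidly oscillating solutions were used to prove genericity under boundary perturbation by Henry \cite{Henry}, and for boundary determination by Kohn and Vogelius \cite{Kohn-Vogelius}. Using the Gauss equation as a boundary condition goes back to \cite{Anderson:ext, Witten}.

Section~\ref{se:pre} contains the Green-type identity and a symbol computation. The boundary layers are constructed in Section~\ref{se:layer}. We prove Theorem~\ref{th:rigid} in Section~\ref{se:generic} and the remaining results in Section~\ref{se:definite}. Section~\ref{se:example} gives examples, and Appendix~\ref{se:formulas} lists the variation formulas.

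\section{Green-type identity and the Gauss boundary condition}\label{se:pre}

Throughout, $m=n-1$, $\nu$ is the outward unit normal, and $A=\nabla\nu$. We identify vectors and covectors by the metric. For $g\in\M_\Lambda(\Omega)$ we set
\[
\J h=\Ric'(h)-(n-1)\Lambda h,\qquad \beta h=-\Div h+\tfrac12d\tr h,\qquad \mathcal DX=\tfrac12\Lie_Xg .
\]
We write $k^\circ$ for the traceless part of a tensor $k$ on $\Sigma$. For any metric $g$ on $\Omega$, define
\[
S(g)=H^2-|A|^2+(n-1)(n-2)\Lambda\quad\text{on }\Sigma .
\]
If $g\in\M_\Lambda(\Omega)$, then $S(g)=R_\Sigma$.

\subsection{Two known results}

The first is the Green-type identity of \cite[Lemma 2.3]{An-Huang}, in the case where one of the two tensors solves the homogeneous Dirichlet problem. It expresses the symmetry of the second variation of the Einstein--Hilbert functional.

\begin{lemma}\label{le:Green}
Let $g\in\M_\Lambda(\Omega)$ and $P(U)=-\J U+\frac12(\tr\J U)g$. Let $h\in\C^2(\Omega)$ satisfy $\J h=0$ and $h^\T=0$, and put $B=A'(h)$. Then for every symmetric $(0,2)$-tensor $U\in\C^2(\Omega)$,
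\begin{equation}\label{eq:Green}
\int_\Sigma\langle\wB,U^\T\rangle\da=\int_\Omega\langle P(U),h\rangle\,dv .
\end{equation}
\end{lemma}

\begin{proof}
The cited identity states that
\[
\int_\Omega\big(\langle P(h),U\rangle-\langle P(U),h\rangle\big)dv=\int_\Sigma\big(b(h,U)-b(U,h)\big)\da,
\]
where $b(h,U)=\langle A'(h)+\frac12(\tr h^\T)A,U^\T\rangle+(\tr h^\T)H'(U)$. Here $P(h)=0$, $h^\T=0$ and $H'(h)=\tr B$. So the boundary integrand equals $\langle B,U^\T\rangle-\tr B\,\tr U^\T=-\langle\wB,U^\T\rangle$.
\end{proof}

The second is unique continuation from Cauchy data. We use the form given in \cite[Proposition 3.3]{An-Huang}; see \cite{Anderson-Herzlich, Biquard} for earlier versions.

\begin{proposition}\label{pr:UC}
Let $\Omega$ be a compact domain in the interior of an Einstein manifold $(M,g)$, with $\pi_1(\Omega,\Sigma)=0$. If $h\in\N(g|_\Omega)$ and $A'(h)=0$ on $\Sigma$, then $h=\Lie_Xg$ for a vector field $X$ with $X|_\Sigma=0$.
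\end{proposition}

Let $r$ be the signed distance to $\Sigma$, negative in $\Omega$. We say that $h$ is in \emph{geodesic gauge} if $h(\partial_r,\cdot)=0$ in a collar of $\Sigma$. By solving ordinary differential equations in $r$, any smooth $h$ can be put in geodesic gauge by adding $\Lie_Xg$ with $X|_\Sigma=0$. This changes none of $\J h$, $h^\T$ and $A'(h)$. In geodesic gauge, $A'(h)=\frac12\partial_rh$ on $\Sigma$.

\subsection{The boundary symbol}

By \eqref{eq:gauged}, the operator $2(\J+\mathcal D\beta)$ is of Laplace type. We pair it with the boundary operator
\begin{equation}\label{eq:bdry}
\mathcal B(h)=\big(\beta h|_\Sigma,\ (h^\T)^\circ,\ S'(h)\big).
\end{equation}
By \eqref{eq:S}, the principal part of $S'(h)$ is $2\langle\wA,A'(h)\rangle$.

Let $\xi\ne0$ be a covector on $\Sigma$ and put $\eta=|\xi|\nu+i\xi$. The model solutions that decay into $\Omega$ are $ze^{i\xi\cdot x+|\xi|r}$, where $z$ is a complex symmetric $(0,2)$-tensor. On them $\nabla$ acts as multiplication by $\eta$. Writing $\omega=z(\nu,\cdot)^\T$, the symbols of $\beta$ and of $A'$ are
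\[
\mathsf b(z)=-z(\eta,\cdot)+\tfrac12(\tr z)\eta,\qquad
\mathsf a(z)=\tfrac12|\xi|z^\T-\tfrac i2(\xi\otimes\omega+\omega\otimes\xi).
\]

\begin{lemma}\label{le:symbol}
If $\mathsf b(z)=0$ and $(z^\T)^\circ=0$, then $\mathsf a(z)$ is a multiple of $\xi\otimes\xi$. For a real symmetric tensor $\sigma$ on $\Sigma$, the map
\[
z\mapsto\big(\mathsf b(z),\ (z^\T)^\circ,\ 2\langle\sigma,\mathsf a(z)\rangle\big)
\]
is an isomorphism if and only if $\sigma(\xi,\xi)\ne0$.
\end{lemma}

\begin{proof}
We may assume $|\xi|=1$. Write $z^\T=\tau\gamma$ and $c=z(\nu,\nu)$, so that $\tr z=c+m\tau$. The tangential part of $\mathsf b(z)=0$ gives $\omega=\frac i2\big(c+(m-2)\tau\big)\xi$. The normal part is then
\[
0=-c-i\omega(\xi)+\tfrac12(c+m\tau)=(m-1)\tau .
\]
Thus the solutions form the line $\tau=0$, $\omega=\frac i2c\,\xi$, on which $\mathsf a(z)=\frac c2\,\xi\otimes\xi$. So the map is injective exactly when $\sigma(\xi,\xi)\neq0$. Its domain and target both have dimension $\frac12n(n+1)$.
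\end{proof}

\section{Boundary layers with oscillating Dirichlet data}\label{se:layer}

In this section $\Omega$ is a domain in an Einstein manifold $(M,g)$, and $(x,r)$ are normal coordinates on a two-sided collar of $\Sigma$. Fix an open set $O\subset\Sigma$ and a real function $\phi\in\C^\infty(O)$ such that $\xi=d\phi$ satisfies
\begin{equation}\label{eq:nonchar}
\wA(\xi,\xi)\ne0\quad\text{on }O .
\end{equation}
We show that Dirichlet data oscillating with phase $\phi$ can be attained to any order, whatever the boundary looks like elsewhere.

\begin{proposition}\label{pr:layer}
Let $k_0$ be a smooth real symmetric $(0,2)$-tensor with compact support in $O$, and let $K\ge1$. For $\lambda\ge1$ there is a smooth real symmetric $(0,2)$-tensor $W=W_\lambda$ on $M$, supported in the collar, with the following properties. On $\{r\le\lambda^{-1}\}$,
\begin{equation}\label{eq:W1}
\J W=O(\lambda^{-K}),\qquad|\nabla^jW|\le C_j\lambda^{1+j}\quad(j\ge0).
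\end{equation}
On $\Sigma$,
\begin{equation}\label{eq:W2}
W^\T=k_0\cos\lambda\phi+O(\lambda^{-K}),\qquad
A'(W)=\frac{\lambda^2}{2}\,\frac{\widehat{k_0}(\xi,\xi)}{\wA(\xi,\xi)}\,(\cos\lambda\phi)\,\xi\otimes\xi+O(\lambda).
\end{equation}
The error terms are uniform. For $\lambda$ large depending on $K$, the constants $C_j$ can be taken independent of $K$.
\end{proposition}

\begin{proof}
Trivialize tensor bundles along the $r$-lines. A \emph{layer of order $j$} is a formal series
\[
Z=e^{i\lambda\phi(x)+\lambda|\xi|r}\sum_{l\ge0}\lambda^{j-l}Z_l(x,t),\qquad t=\lambda r,
\]
where each $Z_l$ is a polynomial in $t$ whose coefficients are smooth in $x$ and supported in $\operatorname{supp}k_0$. Setting $r=0$ gives a \emph{boundary series of order $j$}. A differential operator of order $d$ maps layers of order $j$ to layers of order $j+d$, after its coefficients are expanded in powers of $r=t/\lambda$.

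If $\mathcal P$ has the same principal symbol as $\nabla^*\nabla$, the leading coefficient of $\mathcal PZ$ is $-(\partial_t^2+2|\xi|\partial_t)Z_0$. The operator $\partial_t^2+2|\xi|\partial_t$ maps polynomials onto polynomials, and its kernel consists of the constants. Induction on $l$ gives the following fact.
\begin{itemize}
\item[$(*)$] Each boundary series is the boundary value of a unique layer $Z$ with $\mathcal PZ=0$. This layer has the same order as the series, and $Z_0$ is independent of $t$.
\end{itemize}

Take $\mathcal P=2(\J+\mathcal D\beta)$. If $Z$ is as in $(*)$ and has order $j$, then the three components of $\mathcal B(Z)$ are boundary series of orders $j+1$, $j$, $j+1$. Their leading coefficients are the image of $Z_0$ under the map of Lemma~\ref{le:symbol} with $\sigma=\wA$. By \eqref{eq:nonchar} this map is invertible. A second induction therefore shows that $\mathcal B(Z)$ can be any triple of boundary series of those orders.

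Let $k=e^{i\lambda\phi}k_0$. By \eqref{eq:R}, the linearized scalar curvature $R_\Sigma'(k)$ has order $2$ and leading coefficient $\widehat{k_0}(\xi,\xi)$. So there is a layer $Z$ of order $1$ with
\[
(\J+\mathcal D\beta)Z=0,\qquad\mathcal B(Z)=\big(0,\ k^\circ,\ R'_\Sigma(k)\big).
\]
We claim that $\J Z=0$ and $Z^\T=k$. Applying $\beta$ to the equation and using \eqref{eq:Bianchi}, we see that $Y=\beta Z$ solves the Laplace type equation $2\beta\mathcal DY=0$ with zero boundary value. Hence $Y=0$ by $(*)$, and $\J Z=0$. The linearized Gauss equation \eqref{eq:linGauss} now gives
\[
R'_\Sigma(Z^\T)=S'(Z)=R'_\Sigma(k).
\]
We have $Z^\T-k=\tau\gamma$ for a scalar boundary series $\tau$, and so
\[
0=R'_\Sigma(\tau\gamma)=-(m-1)\Delta_\Sigma\tau-R_\Sigma\tau .
\]
The leading coefficient of the right side is $(m-1)|\xi|^2$ times that of $\tau$. Thus $\tau=0$, which proves the claim.

Since $Z$ has order $1$ and $k$ has order $0$, the leading coefficient of $Z$ satisfies
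\[
\mathsf b(Z_0)=0,\qquad(Z_0^\T)^\circ=0,\qquad2\langle\wA,\mathsf a(Z_0)\rangle=\widehat{k_0}(\xi,\xi).
\]
By Lemma~\ref{le:symbol},
\[
\mathsf a(Z_0)=\frac{\widehat{k_0}(\xi,\xi)}{2\wA(\xi,\xi)}\,\xi\otimes\xi .
\]

Let $W$ be the real part of a sufficiently long partial sum of $Z$, multiplied by a fixed cutoff function of $r$ equal to $1$ near $r=0$. Each function $t^le^{|\xi|t}$ is bounded for $t\le1$, and the errors from the cutoff are exponentially small there. So the formal identities give \eqref{eq:W1} and \eqref{eq:W2}. For large $\lambda$, the constants $C_j$ are determined by $Z_0$, which does not depend on $K$.
\end{proof}

\section{Oscillating domain deformations and genericity}\label{se:generic}

Fix an Einstein manifold $(M,g)$ without boundary. The smooth embeddings $F:\Omega\to M$ form an open subset of $\C^\infty(\Omega,M)$, and hence a Baire space.

\subsection{Persistent kernel elements}

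The next notion replaces the local constancy of the nullity used in \cite{An-Huang}. It makes sense when the kernel is infinite-dimensional.

\begin{definition}
An element $h\in\N(F^*g)$ is \emph{persistent} if for every $\delta>0$ there is a neighborhood of $F$ with the following property. For each $\tilde F$ in it, there is $\tilde h\in\C^2(\Omega)$ with
\[
\J_{\tilde F^*g}\tilde h=0,\qquad\tilde h^\T=0,\qquad\|\tilde h-h\|_{\C^2(\Omega)}\le\delta .
\]
\end{definition}

\begin{lemma}\label{le:Fort}
For a residual set of embeddings $F$, every element of $\N(F^*g)$ is persistent.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$ and a countable dense set $\{h_i\}$ of symmetric tensors in $\C^2(\Omega)$. For positive integers $i,j,l$, let $E_{ijl}$ be the set of $F$ for which there is a tensor $h$ with
\[
\J_{F^*g}h=0,\qquad h^\T=0,\qquad\|h\|_{\C^{2,\alpha}}\le j,\qquad\|h-h_i\|_{\C^2}\le1/l .
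\]
This set is closed by the Arzel\`a--Ascoli theorem, so its boundary is nowhere dense. Let $F$ lie in none of these countably many boundaries. Given $h\in\N(F^*g)$ and $l$, choose $j\ge\|h\|_{\C^{2,\alpha}}$ and $i$ with $\|h-h_i\|_{\C^2}\le1/l$. Then $F$ belongs to $E_{ijl}$, and hence to its interior. This gives the required neighborhood for $\delta=2/l$.
\end{proof}

\subsection{The Cauchy boundary condition}

The following theorem is the main step of the paper.

\begin{theorem}\label{th:Cauchy}
Suppose that every element of $\N(F^*g)$ is persistent. Then each $h\in\N(F^*g)$ satisfies $A'(h)=0$ at every point of $\Sigma$ where $A\ne0$.
\end{theorem}

\begin{proof}
Identify $\Omega$ with $F(\Omega)$ and put $B=A'(h)$. We may assume that $h$ is in geodesic gauge, since the modified tensor also lies in $\N(F^*g)$. Extend $h$ smoothly across $\Sigma$, keeping the gauge. Then $\J h$ vanishes in $\Omega$, and so it vanishes to infinite order along $\Sigma$.

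Let $O$ and $\phi$ satisfy \eqref{eq:nonchar}, with $O$ connected, and let $a\in\C_c^\infty(O)$ be real. We will show that
\begin{equation}\label{eq:goal}
I:=\int_\Sigma a^2\,\frac{\wB(\xi,\xi)^2}{\wA(\xi,\xi)}\da=0 .
\end{equation}

\emph{Step 1: the deformation.} Fix $\delta\in(0,1)$. The neighborhood of $F$ given by persistence contains all embeddings that are sufficiently close to $F$ in $\C^N$, for some $N\ge3$. For large $\lambda$, set
\[
\zeta=a\cos\lambda\phi,\qquad s=\lambda^{-N-1},\qquad F_s(x,r)=\big(x,\ r+s\chi(r)\zeta(x)\big).
\]
Here $\chi$ is a fixed cutoff function equal to $1$ near $r=0$, and $F_s$ is the identity outside the collar. The domain $\Omega_s=F_s(\Omega)$ is bounded by the graph $\Sigma_s=\{r=s\zeta\}$, which we parametrize by $\iota_s(x)=(x,s\zeta(x))$.

As $\lambda\to\infty$ we have $F_s\to F$ in $\C^N$. So for large $\lambda$ there is $h_s\in\C^2(\Omega_s)$ with $\J h_s=0$ in $\Omega_s$, $h_s^\T=0$ on $\Sigma_s$, and $\|F_s^*h_s-h\|_{\C^2}\le\delta$. We apply Lemma~\ref{le:Green} to $h_s$ on $\Omega_s$ and write the boundary integral as an integral over $(\Sigma,\gamma)$. This gives a tensor $D_s$ on $\Sigma$ such that, for all smooth $U$,
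\begin{equation}\label{eq:Ds}
\Big|\int_\Sigma\langle D_s,\iota_s^*U\rangle\da\Big|\le C\sup_{\Omega_s}|\J U|,
\qquad\limsup_{\lambda\to\infty}\|D_s-\wB\|_{\C^0}\le C\delta .
\end{equation}
Here and below, $C$ denotes constants independent of $\delta$ and $\lambda$. The constants in the symbols $O(\cdot)$ may depend on $\delta$, but not on $\lambda$.

\emph{Step 2: the test tensor.} Let $W$ be given by Proposition~\ref{pr:layer} with $k_0=aB$ and $K=2N+2$, so that $\lambda^{-K}=s^2$. Put
\[
U=h-2sW .
\]
For large $\lambda$, the domain $\Omega_s$ lies in $\{r\le Cs\}\subset\{r\le\lambda^{-1}\}$. Hence
\begin{equation}\label{eq:JU}
\sup_{\Omega_s}|\J U|=O(s^3).
\end{equation}

We expand $\iota_s^*U$. Because $h$ is in geodesic gauge, no derivative of $\zeta$ appears in $\iota_s^*h$, and
\[
\iota_s^*h=2s\zeta B+O(s^2).
\]
Let $\omega=W(\nu,\cdot)^\T$ on $\Sigma$. Taylor's formula, \eqref{eq:W1} and $|d\zeta|\le C\lambda$ give
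\[
\iota_s^*W=W^\T+sG+O(s^2\lambda^3),\qquad
G:=\zeta\,(\Lie_{\partial_r}W)^\T+d\zeta\otimes\omega+\omega\otimes d\zeta ,
\]
and $|G|\le C\lambda^2$ for large $\lambda$. By \eqref{eq:W2}, $W^\T=\zeta B+O(s^2)$. So the terms of first order in $s$ cancel in $\iota_s^*U$. Since $s\lambda^3\le1$, we are left with
\[
\iota_s^*U=-2s^2G+O(s^2).
\]
Inserting this and \eqref{eq:JU} in \eqref{eq:Ds}, we find $\int_\Sigma\langle D_s,G\rangle\da=O(1)$. The second bound in \eqref{eq:Ds} and $|G|\le C\lambda^2$ then give
\begin{equation}\label{eq:limsup}
\limsup_{\lambda\to\infty}\ \lambda^{-2}\Big|\int_\Sigma\langle\wB,G\rangle\da\Big|\le C\delta .
\end{equation}

\emph{Step 3: the leading term.} By \eqref{eq:A},
\[
G=2\zeta A'(W)+\Lie_{\zeta\omega}\gamma+\zeta\,W(\nu,\nu)A .
\]
By \eqref{eq:hidden} we have $\Div_\Sigma\wB=0$ and $\langle\wB,A\rangle=\langle\wA,B\rangle=0$. So the last two terms do not contribute to $\int_\Sigma\langle\wB,G\rangle\da$. Using \eqref{eq:W2},
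\[
\lambda^{-2}\int_\Sigma\langle\wB,G\rangle\da
=\int_\Sigma a^2(\cos\lambda\phi)^2\,\frac{\wB(\xi,\xi)^2}{\wA(\xi,\xi)}\da+O(\lambda^{-1}).
\]
Since $d\phi\ne0$ on $O$, the right side tends to $I/2$. By \eqref{eq:limsup}, $|I|\le C\delta$. As $\delta$ was arbitrary, \eqref{eq:goal} follows.

\emph{Step 4: conclusion.} The tensor $k$ can be recovered from $\widehat k$, because $\tr\widehat k=(m-1)\tr k$. Suppose $A(x_0)\ne0$. Then $\wA(x_0)\ne0$, so the covectors $\xi_0$ at $x_0$ with $\wA(\xi_0,\xi_0)\ne0$ are dense. For such a $\xi_0$, choose $\phi$ with $d\phi(x_0)=\xi_0$, a small connected neighborhood $O$ of $x_0$, and $a$ with $a(x_0)\ne0$. The integrand in \eqref{eq:goal} does not change sign, so $\wB(\xi_0,\xi_0)=0$. By density $\wB(x_0)=0$, and hence $B(x_0)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rigid}}

For a fixed $x\in\Sigma$, the embeddings whose second fundamental form is nonzero at $x$ form an open dense set. Intersect these sets, for $x$ in a countable dense subset of $\Sigma$, with the residual set of Lemma~\ref{le:Fort}. Let $F$ be in the intersection and $h\in\N(F^*g)$. By Theorem~\ref{th:Cauchy}, $A'(h)$ vanishes on a dense subset of $\Sigma$, and hence everywhere. If $\pi_1(\Omega,\Sigma)=0$, Proposition~\ref{pr:UC} shows that $F^*g$ is infinitesimally rigid.

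Finally, let $g\in\M_\Lambda(\Omega)$ and take $M=\Int\Omega$. The identity map is a $\C^\infty$ limit of embeddings $\Omega\to\Int\Omega$, and therefore of embeddings $F$ in the residual set. The metrics $F^*g$ belong to $\M_\Lambda(\Omega)$ and converge to $g$. \qed

\begin{remark}
Infinitesimal rigidity has a nonlinear consequence even when the boundary is not definite. Let $g_t$ be a smooth path in $\M_\Lambda(\Omega)$ with $g_t^\T$ constant and $g_0$ infinitesimally rigid. If $g_t=g_0+t^jh+O(t^{j+1})$, then $h\in\N(g_0)$, so this term can be removed by a path in $\mathscr D(\Omega)$. By induction, $g_t$ is trivial to every order in $t$.
\end{remark}

\section{Definite boundaries and the nonlinear problem}\label{se:definite}

\subsection{An elliptic reformulation}

We use the harmonic gauge as in \cite[Section 2.3]{An-Huang}. This requires the following condition on $\bar g\in\M_\Lambda(\Omega)$:
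\begin{equation}\label{eq:NK}
\nabla^*\nabla Y=(n-1)\Lambda Y\text{ in }\Omega\ \text{ and }\ Y|_\Sigma=0\quad\Longrightarrow\quad Y=0 .
\end{equation}
The condition is open, and it is automatic if $\Lambda\le0$. For $\Lambda>0$, note that each Dirichlet eigenvalue of $\nabla^*\nabla$ increases strictly when the boundary is moved inward, by the min-max principle and unique continuation. So \eqref{eq:NK} holds on all but countably many of the inner parallel domains of $\Omega$.

Fix $k\ge3$ and $\alpha\in(0,1)$. For $\gamma\in\C^{k+1,\alpha}(\Sigma)$ near $\bar g^\T$ and $g\in\C^{k,\alpha}(\Omega)$ near $\bar g$, define $u$ by $d\sigma_{g^\T}=e^{mu}d\sigma_\gamma$ and set
\[
\Psi(\gamma,g)=\left\{\begin{array}{l}
\Ric_g-(n-1)\Lambda g+\mathcal D_g\beta_{\bar g}g\quad\text{in }\Omega\\[3pt]
\left\{\begin{array}{l}
\beta_{\bar g}g\\
(e^{-2u}g^\T-\gamma)^\circ\\
e^{2u}S(g)+u-R_\gamma
\end{array}\right.\quad\text{on }\Sigma .
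\end{array}\right.
\]
The traceless part is taken with respect to $\bar g^\T$. The map $\Psi$ is smooth, with values in
\[
\C^{k-2,\alpha}(\Omega)\times\C^{k-1,\alpha}(\Sigma)\times\C^{k,\alpha}(\Sigma)\times\C^{k-1,\alpha}(\Sigma).
\]
We do not impose the condition $u=0$. The next lemma recovers it from the Gauss equation.

\begin{lemma}\label{le:equiv}
Assume \eqref{eq:NK}. For $(\gamma,g)$ near $(\bar g^\T,\bar g)$, we have $\Psi(\gamma,g)=0$ if and only if
\[
\Ric_g=(n-1)\Lambda g,\qquad\beta_{\bar g}g=0,\qquad g^\T=\gamma .
\]
\end{lemma}

\begin{proof}
These three conditions imply $\Psi=0$ by the Gauss equation. Conversely, suppose $\Psi(\gamma,g)=0$ and put $Y=\beta_{\bar g}g$. Applying $\beta_g$ to the interior equation gives $\nabla^*\nabla Y-\Ric_g(Y)=0$, and $Y|_\Sigma=0$. Since \eqref{eq:NK} is stable under small perturbations, $Y=0$, and $g$ is Einstein.

The metrics $e^{-2u}g^\T$ and $\gamma$ have the same volume form and differ by a multiple of $\bar g^\T$, so they are equal. Hence
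\[
e^{2u}S(g)=e^{2u}R_{e^{2u}\gamma}=R_\gamma-2(m-1)\Delta_\gamma u-(m-1)(m-2)|du|^2 .
\]
The last boundary condition becomes
\[
-2(m-1)\Delta_\gamma u-(m-1)(m-2)|du|^2+u=0,
\]
and $u=0$ by the maximum principle.
\end{proof}

The derivative of $\Psi$ in $g$ at $(\bar g^\T,\bar g)$ is
\[
L_{\bar g}(h)=\Big(\J h+\mathcal D\beta h,\ \ \beta h|_\Sigma,\ \ (h^\T)^\circ,\ \ S'(h)+\tfrac{2R_\Sigma+1}{2m}\tr h^\T\Big).
\]

\begin{lemma}\label{le:Fredholm}
Let $\bar g\in\M_\Lambda^{\mathrm{def}}(\Omega)$. Then $L_{\bar g}$ is elliptic and Fredholm of index zero. If \eqref{eq:NK} holds, then
\[
\Ker L_{\bar g}=\{h\in\N(\bar g):\beta h=0\},
\]
and $L_{\bar g}$ is invertible whenever $\bar g$ is infinitesimally rigid.
\end{lemma}

\begin{proof}
The boundary operator has the same principal part as \eqref{eq:bdry}. By Lemma~\ref{le:symbol} it satisfies the complementing condition of \cite{ADN}. This remains true if we replace $\wA$ by $(1-t)\wA\pm t\bar g^\T$ for $0\le t\le1$, where $\pm$ is the sign of $\wA$. At $t=1$ the last boundary operator is $\pm2H'(h)$ up to terms of order zero. This is Anderson's boundary value problem, whose index is zero \cite[Theorem 1.2]{Anderson:BVP}. So $L_{\bar g}$ has index zero.

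Let $L_{\bar g}h=0$. Then $h$ is smooth by elliptic regularity. By \eqref{eq:Bianchi} and \eqref{eq:NK}, $\beta h=0$ and $\J h=0$. Writing $h^\T=2v\bar g^\T$ and using \eqref{eq:linGauss} and \eqref{eq:R}, the last boundary condition becomes $-2(m-1)\Delta_\Sigma v+v=0$. Thus $h^\T=0$. The reverse inclusion follows from \eqref{eq:linGauss}. Finally, if $h=\Lie_X\bar g$ with $X|_\Sigma=0$ and $\beta h=0$, then $X=0$ by \eqref{eq:Bianchi} and \eqref{eq:NK}.
\end{proof}

\begin{proposition}\label{pr:IFT}
Suppose that $\bar g\in\M_\Lambda^{\mathrm{def}}(\Omega)$ satisfies \eqref{eq:NK} and that $L_{\bar g}$ is invertible. Then the Dirichlet problem is well posed at $\bar g$.
\end{proposition}

\begin{proof}
By the implicit function theorem, for $\gamma$ near $\bar g^\T$ in $\C^{k+1,\alpha}$ the equation $\Psi(\gamma,g)=0$ has a unique solution $g(\gamma)$ near $\bar g$ in $\C^{k,\alpha}$, and it depends smoothly on $\gamma$. By Lemma~\ref{le:equiv}, $g(\gamma)$ is Einstein and induces $\gamma$.

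After shrinking the neighborhood, the linearization at each $g(\gamma)$ is elliptic and invertible. If $\gamma$ is smooth, then $g(\gamma)$ is smooth by regularity for nonlinear elliptic boundary value problems. The linearization is then invertible in all higher H\"older spaces, so $\gamma\mapsto g(\gamma)$ is smooth in the $\C^\infty$ topology.

Let $g\in\M_\Lambda(\Omega)$ be near $\bar g$. By \eqref{eq:NK} and the implicit function theorem, there is a $\C^{k+1,\alpha}$ diffeomorphism $\psi$ near the identity that fixes $\Sigma$ and satisfies $\beta_{\bar g}(\psi^*g)=0$; see \cite[Section 2.3]{An-Huang}. Then $\Psi(g^\T,\psi^*g)=0$, and so $\psi^*g=g(g^\T)$. Being an isometry between smooth metrics, $\psi$ is smooth.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:wellposed}, Corollary~\ref{co:open}, and Theorem~\ref{th:discrete}}

\begin{proof}[Proof of Theorem~\ref{th:wellposed}]
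Let $\mathcal W$ be the set of $g\in\M_\Lambda^{\mathrm{def}}(\Omega)$ that satisfy \eqref{eq:NK} and for which $L_g$ is invertible. This set is open. By Proposition~\ref{pr:IFT}, the Dirichlet problem is well posed at each of its points.

To prove density, let $g\in\M_\Lambda^{\mathrm{def}}(\Omega)$. Choose an embedding $F_0:\Omega\to\Int\Omega$, as close to the identity as we wish, such that $F_0^*g$ has definite boundary and satisfies \eqref{eq:NK}. Both conditions are open. By Theorem~\ref{th:rigid}, there are embeddings $F$ arbitrarily close to $F_0$ for which $F^*g$ is also infinitesimally rigid. Then $F^*g\in\mathcal W$ by Lemma~\ref{le:Fredholm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:open}]
Let $g\in\M_\Lambda(\Omega)$ induce $\gamma\in\mathcal R$. By Lemma~\ref{le:lorentz} and the connectedness of $\Sigma$, $g$ has definite boundary. So $g$ is a limit of metrics $g_j\in\mathcal W$. Since \eqref{eq:psc} is an open condition, $g_j^\T$ is an interior point of $\mathcal R$ for large $j$.
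\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:discrete}]
The boundaries are definite by Lemma~\ref{le:lorentz}, and \eqref{eq:NK} holds because $\Lambda\le0$. By Proposition~\ref{pr:IFT}, it suffices to show that the parameters $t$ for which $L_{g|_{\Omega_t}}$ has a nontrivial kernel do not accumulate in $(0,T)$.

Suppose that $t_j\to t_*\in(0,T)$ is a sequence of such parameters with $t_j\ne t_*$. Pull the domains back to $\Omega_{t_*}$ and normalize kernel elements $h_j$ in $\C^{2}$. By the Schauder estimate, a subsequence converges in $\C^2$ to a nonzero smooth kernel element $h$ on $\Omega_{t_*}$. Put $B=A'(h)$.

Let $U$ be obtained by putting $h$ in geodesic gauge and extending it smoothly in that gauge. With $s_j=t_*-t_j$, the boundary of $\Omega_{t_j}$ is the graph $r=s_j\zeta+O(s_j^2)$, where $\zeta>0$ is the normal speed. On this graph $U^\T=2s_j\zeta B+O(s_j^2)$, and in $\Omega_{t_j}$ we have $\J U=O(s_j^2)$. Apply Lemma~\ref{le:Green} to $h_j$ and $U$, divide by $s_j$, and let $j\to\infty$. This gives \eqref{eq:first} on $\partial\Omega_{t_*}$.

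By \eqref{eq:hidden} and Lemma~\ref{le:lorentz}, $B=0$. By Proposition~\ref{pr:UC}, $h=\Lie_Xg$ with $X=0$ on the boundary. Since $\beta h=0$, \eqref{eq:NK} gives $h=0$, a contradiction.
\end{proof}

\section{Examples of non-generic boundaries}\label{se:example}

The following two examples are well known. They show that genericity cannot be dropped from our theorems.

\begin{example}[Infinite-dimensional kernel]
Suppose $A=0$ on an open set $O\subset\Sigma$. Let $X|_\Sigma=f\nu$ with $f\in\C_c^\infty(O)$, and put $h=\Lie_Xg$. Then $h^\T=2fA=0$, so $h\in\N(g)$. On the other hand, $A'(h)=-\nabla_\Sigma^2f$ up to a term of order zero in $f$. Hence the tensors $A'(h)$ with $h\in\N(g)$ form an infinite-dimensional space, and $g$ is not infinitesimally rigid.
\end{example}

\begin{example}[A black hole in a cavity \cite{York}]
For $\mu>0$, consider the Euclidean Schwarzschild metric
\[
g_\mu=\Big(1-\frac{2\mu}{\rho}\Big)d\theta^2+\Big(1-\frac{2\mu}{\rho}\Big)^{-1}d\rho^2+\rho^2g_{S^2},
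\qquad2\mu\le\rho\le\rho_0,
\]
where $\theta$ has period $8\pi\mu$. It is a smooth Ricci flat metric on $\Omega=B^2\times S^2$, and $\pi_1(\Omega,\Sigma)=0$. The boundary is strictly convex and has positive scalar curvature. It is the product of a round sphere of radius $\rho_0$ and a circle of length $8\pi\mu\sqrt{1-2\mu/\rho_0}$.

For fixed $\rho_0$, this length has a strict maximum at $\mu=\rho_0/3$. So there are pairs of distinct masses arbitrarily close to $\rho_0/3$ that give the same boundary metric. The corresponding metrics are not isometric, since the maximum of the norm of the curvature is a constant multiple of $\mu^{-2}$. Thus $\Pi_D$ is not locally injective at $\rho_0=3\mu$. For fixed $\mu$, Theorem~\ref{th:discrete} shows that the Dirichlet problem is well posed for all radii $\rho_0$ outside a discrete subset of $(2\mu,\infty)$, with no symmetry assumed on the perturbed boundary metric.
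\end{example}

\appendix
\section{Variation formulas}\label{se:formulas}

The formulas below are standard; see for instance \cite[Appendix A]{An-Huang} for the first three. Let $g\in\M_\Lambda(\Omega)$, and let $\mathring R$ denote the action of the curvature tensor on symmetric tensors. In the interior,
\begin{gather}
\J h+\mathcal D\beta h=\tfrac12\nabla^*\nabla h-\mathring Rh,\label{eq:gauged}\\
\beta\J h=0,\qquad2\beta\mathcal DY=\nabla^*\nabla Y-(n-1)\Lambda Y.\label{eq:Bianchi}
\end{gather}
On the boundary, with $\nu$ extended as $\partial_r$ and $\omega=h(\nu,\cdot)^\T$,
\begin{gather}
A'(h)=\tfrac12(\Lie_\nu h)^\T-\tfrac12\Lie_\omega\gamma-\tfrac12h(\nu,\nu)A,\label{eq:A}\\
S'(h)=2\langle\wA,A'(h)\rangle-2\langle\wA\circ A,h^\T\rangle,\label{eq:S}\\
R'_\Sigma(k)=\Div_\Sigma\Div_\Sigma k-\Delta_\Sigma\tr k-\langle\Ric_\Sigma,k\rangle.\label{eq:R}
\end{gather}
For an arbitrary metric $g$, put $E=\Ric_g-(n-1)\Lambda g$. The Gauss and Codazzi equations are
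\begin{equation}\label{eq:Gauss}
R_\Sigma-S(g)=\tr E-2E(\nu,\nu),\qquad\Div_\Sigma\wA=-E(\nu,\cdot)^\T .
\end{equation}
Linearizing the first at an Einstein metric gives
\begin{equation}\label{eq:linGauss}
R'_\Sigma(h^\T)-S'(h)=\tr\J h-2(\J h)(\nu,\nu).
\end{equation}
If $\J h=0$ and $h^\T=0$, the linearizations of \eqref{eq:Gauss} show that $B=A'(h)$ satisfies
\begin{equation}\label{eq:hidden}
\langle\wA,B\rangle=0,\qquad\Div_\Sigma\wB=0 .
\end{equation}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.

\bibitem{An-Huang:static} Z. An and L.-H. Huang, \emph{Existence of static vacuum extensions with prescribed Bartnik boundary data}, Camb. J. Math. \textbf{10} (2022), 1--68.

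\bibitem{An-Huang} Z. An and L.-H. Huang, \emph{Local structure theory of Einstein manifolds with boundary}, arXiv preprint, May 2024.

\bibitem{Anderson:BVP} M. T. Anderson, \emph{On boundary value problems for Einstein metrics}, Geom. Topol. \textbf{12} (2008), 2009--2045.

\bibitem{Anderson:ext} M. T. Anderson, \emph{Extension of symmetries on Einstein manifolds with boundary}, Selecta Math. \textbf{16} (2010), 343--375; arXiv:0704.3373.

\bibitem{Anderson-Herzlich} M. T. Anderson and M. Herzlich, \emph{Unique continuation results for Ricci curvature and applications}, J. Geom. Phys. \textbf{58} (2008), 179--207; erratum, \textbf{60} (2010).

\bibitem{Biquard} O. Biquard, \emph{Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein}, Math. Res. Lett. \textbf{15} (2008), 1091--1099.

\bibitem{Brian} S. Brian et al., \emph{The Disordered Universe 2025: Features in a $\Lambda>0$ Universe}, arXiv:2610.37117.

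\bibitem{Buttsworth} T. Buttsworth, \emph{The Dirichlet problem for Einstein metrics on cohomogeneity one manifolds}, Ann. Global Anal. Geom. \textbf{54} (2018), 155--171.

\bibitem{Fort} M. K. Fort, Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen \textbf{2} (1951), 100--102.

\bibitem{Gibbons-Hawking} G. W. Gibbons and S. W. Hawking, \emph{Action integrals and partition functions in quantum gravity}, Phys. Rev. D \textbf{15} (1977), 2752--2756.

\bibitem{Henry} D. Henry, \emph{Perturbation of the boundary in boundary-value problems of partial differential equations}, London Math. Soc. Lecture Note Ser. 318, Cambridge University Press, 2005.

\bibitem{Kohn-Vogelius} R. Kohn and M. Vogelius, \emph{Determining conductivity by boundary measurements}, Comm. Pure Appl. Math. \textbf{37} (1984), 289--298.

\bibitem{Maneerat} C. Maneerat, \emph{General relativity with finite boundaries}, arXiv:2609.31928.

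\bibitem{Nirenberg} L. Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. \textbf{6} (1953), 337--394.

\bibitem{Schlenker} J.-M. Schlenker, \emph{Einstein manifolds with convex boundaries}, Comment. Math. Helv. \textbf{76} (2001), 1--28.

\bibitem{Witten} E. Witten, \emph{A note on boundary conditions in Euclidean gravity}, Rev. Math. Phys. \textbf{33} (2021), 2140004.

\bibitem{York} J. W. York, Jr., \emph{Black-hole thermodynamics and the Euclidean Einstein action}, Phys. Rev. D \textbf{33} (1986), 2092--2099.

\end{thebibliography}

\end{document}
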